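# Diffeomorphism Constraints on a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diffeomorphism constraint of a field theory with local degrees of freedom has no consistent, translation invariant, first class discretization of finite range. This holds in every dimension and for arbitrary smooth structure functions, local or not. On an arbitrary mesh we show that real analytic first class constraints of finite range cannot move a gauge invariant excitation by more than a bounded number of steps.

## 0. Introduction

In a generally covariant theory the spatial diffeomorphisms are generated by first class constraints. The lattice versions proposed in [8], [12] and [13] lose this property (see [5], [11]), in contrast with the Gauss constraint of lattice gauge theory. First class discretizations are known for gravity in $2+1$ dimensions [14], for flat sectors in higher dimensions [4], and for the linearized theory [6]. Whether a better choice of constraints works for a full theory with local degrees of freedom has remained open; see the introduction of [6]. We answer this question in the negative for constraints of finite range. The obstruction is kinematical. It applies to the spatial diffeomorphism constraint alone, and also to strings and to parametrized free fields.

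The closest earlier results concern particular models [3], [11], the Leibniz rule for local difference operators [10], or the path integral measure of Regge calculus [7]. They do not exclude constraints which close with field dependent structure functions.

The proof has two steps. First, a small gauge transformation is replaced by a product of boundedly many layers, each acting on disjoint pieces of the lattice, without changing its effect on gauge invariant perturbations. This adapts the Wei–Norman factorization [15] to the linear holonomy of a singular foliation [1], [2]. Second, analyticity in the parameter of the transformation removes the word "small". For related uses of strict locality in quantum lattice dynamics see [16], [17].

Section 1 defines gauge systems of finite range. Section 2 defines consistent discretizations and gives examples, two of which show that our hypotheses are needed. Section 3 contains the key lemma (Lemma 3.1), the bound on transport (Theorem 3.1) and the main result (Theorem 3.2).

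Informally, exact lattice diffeomorphisms of finite range exist only in theories with nothing local to move. Everything here is classical. We make no claim about quantum constraints, and the main result fails for exponentially decaying couplings (Example 2.5).

## 1. Preliminaries on gauge systems of finite range

Let $\Lambda$ be a finite metric space, whose points are called *sites*. Let $\mathcal M=\prod_{x\in\Lambda}\mathcal M_x$ be a product of finite-dimensional smooth manifolds. Variables living on edges or cells are assigned to a nearby site.

Each tangent space $T_\phi\mathcal M$ is a direct sum over the sites. A linear map $B:T_\phi\mathcal M\to T_\psi\mathcal M$ has *range* $\le\rho$ if its blocks $B_{xy}$ vanish for $\operatorname{dist}(x,y)>\rho$. Bounds on the range add under composition. A vector field is *localized* in $A\subset\Lambda$ if its components outside $A$ vanish and its components in $A$ depend only on $\phi|_A$.

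Given finitely many smooth vector fields $X_a$ $(a\in I)$ and functions $C_b$ $(b\in J)$, put
$$\mathcal I=\sum_b C^\infty(\mathcal M)\,C_b,\qquad \mathcal V=\sum_a C^\infty(\mathcal M)\,X_a+\mathcal I\cdot\operatorname{Vect}(\mathcal M).$$
These data form a *gauge system of range* $r$ if:

(G0) each $X_a$ is localized in a ball $\Lambda_a$ of radius $r$;

(G1) $X_aC_b\in\mathcal I$ for all $a,b$;

(G2) $[X_a,X_{a'}]\in\mathcal V$ for all $a,a'$.

No locality is required of the coefficients in (G1) and (G2).

An *on-site symmetry* is a sum $Y$ of vector fields localized in single sites, such that $YC_b\in\mathcal I$ and $[Y,X_a]\in\mathcal V$ for all $a,b$. We allow $Y=0$. A vector field is *admissible* if it has the form
$$Z=Y+\sum_a\xi^aX_a,\qquad \xi^a\in\mathbb R. \tag{1.1}$$

*Example 1.1.* Let the $\mathcal M_x$ be symplectic manifolds, and let each $C_a$ depend only on the variables in a ball of radius $r$. Suppose that the $C_a$ are *first class*, that is,
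$$\{C_a,C_b\}=\sum_c f_{ab}^c\,C_c,\qquad f_{ab}^c\in C^\infty(\mathcal M).$$
Then the $C_a$ and their Hamiltonian vector fields $X_a=X_{C_a}$ form a gauge system. Indeed, (G2) follows from $X_{fC}=fX_C+CX_f$. The same formula shows that the Hamiltonian vector field of $Q=\sum_x Q_x(\phi_x)$ is an on-site symmetry whenever all $\{Q,C_a\}$ lie in $\mathcal I$.

*Example 1.2.* If $J$ is empty, a gauge system is an involutive family of localized vector fields. This covers discrete Lie derivatives on a configuration space.

Let $\Sigma$ be the common zero set of the $C_b$; it may be singular. For $\phi\in\Sigma$ put
$$E(\phi)=\bigcap_b\ker dC_b(\phi),\qquad G(\phi)=\sum_a\mathbb R\,X_a(\phi).$$
By (G1) we have $G(\phi)\subset E(\phi)$. The quotient $H(\phi)=E(\phi)/G(\phi)$ is the space of solutions of the linearized constraints modulo gauge.

Choose finitely many generators $T_j$ of the $C^\infty(\mathcal M)$-module $\operatorname{Vect}(\mathcal M)$. Let $\{V_i\}$ be the generating family of $\mathcal V$ formed by the $X_a$ and the $C_bT_j$. We write $\exp W$ for the time one flow of $W$. The next lemma is a standard argument going back to [9].

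**Lemma 1.1.** *Let $Y$ be an on-site symmetry and let $W_s=s_0Y+\sum_a s_aX_a$. Wherever $\exp W_s$ is defined,*
$$(\exp W_s)^*V_i=\sum_j e_i^j(s,\cdot)\,V_j,\qquad (\exp W_s)^*C_b=\sum_{c} \tilde e_b^{c}(s,\cdot)\,C_{c}.$$
*The matrices $e,\tilde e$ are smooth in $(s,\phi)$ and equal the identity at $s=0$.*

*Proof.* The definitions give $[W_s,V_i]=\sum_j c_i^j(s,\cdot)V_j$, with smooth coefficients which are linear in $s$. Hence
$$\frac{d}{d\tau}(\exp\tau W_s)^*V_i=\sum_j\,(c_i^j\circ\exp\tau W_s)\,(\exp\tau W_s)^*V_j .$$
At each point $\phi$ this is a linear system of ordinary differential equations, depending smoothly on $(s,\phi)$. Take for $e$ its fundamental matrix at $\tau=1$. The functions $C_b$ are treated in the same way. $\square$

Since $(\exp W_s)_*=(\exp W_{-s})^*$, the lemma holds for push-forwards as well. It follows that $g=\exp W_s$ preserves $\Sigma$, and that $dg$ maps $E(\phi)$ onto $E(g\phi)$ and $G(\phi)$ onto $G(g\phi)$.

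Call $I'\subset I$ a *layer of width* $w$ if there are pairwise disjoint subsets of $\Lambda$, of diameter $\le w$, such that each $\Lambda_a$ with $a\in I'$ lies in one of them. The flow of a constant linear combination of the $X_a$, $a\in I'$, acts on each of these subsets separately and fixes all other variables. So its differential has range $\le w$.

The *reach* $\rho$ of the system is the least value of $mw$ over all partitions of $I$ into $m$ layers of width $w$.

**Lemma 1.2.** *(a) If each $\Lambda_a$ meets $\Lambda_{a'}$ for at most $\Delta$ indices $a'$, including $a$, then $\rho\le2r\Delta$.*

*(b) If $\Lambda=(\mathbb Z/L)^n$ with the maximum metric and $r\ge1$ is an integer, then $\rho\le 6\cdot2^n r$.*

*Proof.* (a) Colour $I$ greedily with $\Delta$ colours so that balls of the same colour are disjoint. Each colour is a layer of width $2r$.

(b) If $L<4r$, then $I$ is a single layer of width $2r$. Otherwise cut $\mathbb Z/L$ into $2\lfloor L/4r\rfloor$ intervals, each having between $2r$ and $4r$ points, and colour them alternately. Products of intervals partition $\Lambda$ into boxes of $2^n$ colours. Distinct boxes of one colour are at distance $>2r$. Their $r$-neighbourhoods are therefore disjoint, and they have diameter $\le6r$. Give $a$ the colour of the box containing the centre of $\Lambda_a$. $\square$

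Neither bound depends on the number of sites.

## 2. Preliminaries on discretizations

A gauge system on $\Lambda=(\mathbb Z/L)^n$ is *periodic of type* $(N,p,q)$ if:

- all $\mathcal M_x$ are copies of one manifold of dimension $N$;
- the $X_a$ are the translates of $p$ vector fields;
- the $C_b$ are the translates of $q$ functions.

In Example 1.1 we have $p=q$.

Let $\phi\in\Sigma$ be a constant configuration. Let $Z$ be a translation invariant admissible field with $Z(\phi)=0$, and let $D$ be its linearization at $\phi$. The differential at $\phi$ of the flow of $Z$ is $e^{\theta D}$. Hence $D$ preserves $E(\phi)$ and $G(\phi)$, and acts on $H(\phi)$.

The complexified tangent space is the direct sum of the $N$-dimensional spaces $T(k)$ of plane waves $v\,e^{2\pi i k\cdot x/L}$, where $k\in(\mathbb Z/L)^n$. By translation invariance, $E,G,H$ and $D$ decompose accordingly into $E(k),G(k),H(k)$ and $D(k)$. On $T(k)$ all translates of a linear form are proportional. Also $G(\phi)\otimes\mathbb C$ is an equivariant quotient of $(\mathbb C^p)^\Lambda$. Therefore
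$$\dim T(k)/E(k)\le q,\qquad \dim G(k)\le p. \tag{2.1}$$

We regard $\Lambda$ as a grid of mesh $1/L$ on the unit torus. In the continuum, the diffeomorphism constraint smeared with $\partial/\partial x^1$ differentiates the fields with respect to $x^1$. We ask no more than that this one property survive, to linear order and in the limit.

**Definition.** A *consistent discretization of finite range, transporting $N_0$ fields,* is a sequence of periodic gauge systems with $L\to\infty$ and with fixed $n,N,p,q,r$. Each system is equipped with $\phi_L,Z_L,D_L$ as above. We require that, for every $k\in\mathbb Z^n$, at least $N_0$ eigenvalues of $D_L(k)$, counted with multiplicity, tend to $2\pi ik_1$.

All other data may depend on $L$. In particular $\mathcal M_x$ may be an arbitrarily small neighbourhood of the background value. We allow $N_0<N$, since a lattice model may have variables with no continuum counterpart.

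*Example 2.1.* The phase space of metric gravity in $n$ space dimensions has $N_0=n(n+1)$ fields $(\gamma_{ij},P^{ij})$. The diffeomorphism constraint is
$$C[\xi]=\int P^{ij}(\mathcal L_\xi\gamma)_{ij}.$$
For $\xi=\partial_1$ its Hamiltonian vector field is $(\partial_1\gamma,\partial_1P)$, which vanishes at the flat background $(\delta_{ij},0)$. Here $p=q=n$, or $p=q=n+1$ if the Hamiltonian constraint is included. Each scalar matter field, with background value zero, adds $2$ to $N_0$.

*Example 2.2.* In Ashtekar's variables $n=3$ and $N_0=18$. The background is the zero connection with a constant triad. The Gauss and diffeomorphism constraints give $p=q=6$, and the Hamiltonian constraint raises this to $7$.

*Example 2.3.* Consider a closed string in flat $d$-dimensional spacetime, wound once around a circle with unit tangent $e$. Write its position as $\sigma e+u(\sigma)$, with $u$ periodic. The constraints are
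$$P\cdot(e+u'),\qquad P^2+(e+u')^2,$$
so that $n=1$, $N_0=2d$ and $p=q=2$. The background is $u=0$, with $P$ a unit timelike vector orthogonal to $e$.

Translation in $\sigma$ moves this background by a constant shift of $u$. We require the lattice constraints to be invariant under such shifts, and take for $Y$ the shift by $-e$. A parametrized scalar field in $n$ space dimensions is treated in the same way, with $N_0=2n+4$ and $p=q=n+1$.

In the next two examples $n=1$ and $(\nabla v)_x=\frac L2(v_{x+1}-v_{x-1})$. The symbol of $\nabla$ is $iL\sin(2\pi k/L)$, which tends to $2\pi ik$.

*Example 2.4.* Take canonical pairs $(e_x,P_x)$ with $e_x>0$, and let
$$C_x=\tfrac L2\,(e_{x-1}+e_x)(P_{x-1}-P_x).$$
These are nowhere vanishing multiples of commuting functions, so they are first class. The sum $\sum_xC_x=\sum_xP_x(\nabla e)_x$ generates $(\nabla e,\nabla P)$. Thus the diffeomorphism constraint of a one-dimensional metric does have a consistent discretization of finite range. Here $N_0=p+q=2$.

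*Example 2.5.* Take canonical pairs $(u_x,P_x)$ and $(\chi_x,\eta_x)$, with $|u_x|<1/(10L)$. Let $U=U(u)$ be the matrix whose row $x$ is row $x$ of $\exp(u_x\nabla)$. In the submultiplicative norm
$$\|A\|=\max_x\sum_y|A_{xy}|\exp(\operatorname{dist}(x,y))$$
we have $\|u_x\nabla\|<0.3$, and hence $\|U-1\|<1/2$. So the entries of $U$ and $U^{-1}$ decay exponentially, uniformly in $L$. Put
$$C_x=\bigl(1+(\nabla u)_x\bigr)\bigl(P_x+\eta_x\,(U\nabla U^{-1}\chi)_x\bigr).$$
The second factors are the momenta conjugate to the $u_x$ in the coordinates $(u,U^{-1}\chi)$, so they commute. The first factors do not vanish. Hence the $C_x$ are first class.

They are invariant under constant shifts of $u$, because $U(u+c)=U(u)\exp(c\nabla)$. Moreover
$$\sum_x(C_x-P_x)=P\cdot\nabla u+\eta\cdot\nabla\chi+\text{terms of degree}\ge3.$$
Thus all requirements of the definition, except finite range, hold at the origin with $N_0=4$ and $p+q=2$.

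## 3. The key lemma and non-existence of first class discretizations

Fix a gauge system of reach $\rho$, a point $\phi\in\Sigma$ and an admissible field (1.1) with flow $g_\theta$. For $\psi\in\Sigma$, we say that a linear map $A:T_\phi\mathcal M\to T_\psi\mathcal M$ has *range $\le\rho$ modulo gauge* if there is a linear map $B$ of range $\le\rho$ such that
$$(A-B)\,E(\phi)\subset G(\psi).$$

**Lemma 3.1.** *For all sufficiently small $\theta$, the map $dg_\theta(\phi)$ has range $\le\rho$ modulo gauge.*

*Proof.* Partition $I$ into layers $I_1,\dots,I_m$ of width $w$, with $mw=\rho$. For $t\in\mathbb R^I$ put $W^l_t=\sum_{a\in I_l}t_aX_a$ and
$$\Psi_{\theta,t}=\exp(\theta Y)\circ\exp W^m_t\circ\cdots\circ\exp W^1_t .$$
For small $(\theta,t)$ this map is defined on a fixed neighbourhood of $\phi$. It preserves $\Sigma$, $E$ and $G$, and its differential has range $\le\rho$. We shall choose $t$ as a function of $\theta$.

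For $a\in I_l$, the formula for the derivative of a flow with respect to a parameter gives
$$\frac{\partial\Psi_{\theta,t}}{\partial t_a}\circ\Psi_{\theta,t}^{-1}
=(\exp\theta Y)_*(\exp W^m_t)_*\cdots(\exp W^{l+1}_t)_*\int_0^1(\exp\tau W^l_t)_*X_a\,d\tau .$$
By Lemma 1.1 the right side is a combination of the $V_i$, with coefficients smooth in all variables. Thus, near $\phi$,
$$\frac{\partial\Psi_{\theta,t}}{\partial t_a}\circ\Psi_{\theta,t}^{-1}\equiv\sum_c\mu_a^c(\theta,t,\cdot)\,X_c \pmod{\mathcal I\cdot\operatorname{Vect}}, \tag{3.1}$$
where $\mu$ is smooth and $\mu_a^c(0,0,\cdot)=\delta_a^c$. Since $\mu$ is invertible near $(0,0,\phi)$, the system
$$\sum_a\dot t_a\,\mu_a^c\bigl(\theta,t,\Psi_{\theta,t}(\phi)\bigr)=\xi^c,\qquad t(0)=0, \tag{3.2}$$
has a solution $t(\theta)$ for small $\theta$. Put
$$\Psi_\theta=\Psi_{\theta,t(\theta)},\qquad \psi_\theta=\Psi_\theta(\phi)\in\Sigma,\qquad Z_\theta=\frac{d\Psi_\theta}{d\theta}\circ\Psi_\theta^{-1}.$$
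By (3.1) and (3.2),
$$Z_\theta-Z=\sum_c u^c_\theta X_c+\sum_j f^j_\theta T_j,\qquad u^c_\theta(\psi_\theta)=0,\quad f^j_\theta\in\mathcal I. \tag{3.3}$$
The right side vanishes at $\psi_\theta$. So $\psi_\theta$ is an integral curve of $Z$, and $\psi_\theta=g_\theta(\phi)$.

It remains to compare the differentials. The maps $h_\theta=g_\theta^{-1}\circ\Psi_\theta$ fix $\phi$. They satisfy $\dot h_\theta=S_\theta\circ h_\theta$, where $S_\theta=g_\theta^*(Z_\theta-Z)$. All coefficients in (3.3) vanish at $g_\theta(\phi)$, so the linearization of $S_\theta$ at $\phi$ is
$$S'_\theta v=\sum_c du^c_\theta(dg_\theta v)\,(g_\theta^*X_c)(\phi)+\sum_j df^j_\theta(dg_\theta v)\,(g_\theta^*T_j)(\phi).$$
The first sum lies in $G(\phi)$. If $v\in E(\phi)$, the second sum is zero, because $dg_\theta v\in E(\psi_\theta)$. Hence $S'_\theta E(\phi)\subset G(\phi)$.

Now $A_\theta=dh_\theta(\phi)$ preserves $E(\phi)$, and satisfies $\dot A_\theta=S'_\theta A_\theta$ and $A_0=1$. Integrating, we get $(A_\theta-1)E(\phi)\subset G(\phi)$. Applying $dg_\theta$ gives
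$$\bigl(d\Psi_\theta(\phi)-dg_\theta(\phi)\bigr)E(\phi)\subset G(g_\theta\phi).$$
So we may take $B=d\Psi_\theta(\phi)$. $\square$

The interval of $\theta$ in the lemma depends on the structure functions, and may shrink as the lattice grows. The next theorem makes its length irrelevant.

**Theorem 3.1.** *(a) Suppose that $Z(\phi)=0$, and let $D$ be the linearization of $Z$ at $\phi$. Then all powers $D^j$, and all $e^{\theta D}$ with $\theta\in\mathbb R$, have range $\le\rho$ modulo gauge.*

*(b) Suppose that the $\mathcal M_x$, the $X_a$ and $Y$ are real analytic. Then $dg_\theta(\phi)$ has range $\le\rho$ modulo gauge for all $\theta$ in the interval of existence of $g_\theta(\phi)$, outside a discrete subset.*

*Proof.* (a) The endomorphisms of $T_\phi\mathcal M$ of range $\le\rho$ modulo gauge form a linear subspace of a finite-dimensional space. By Lemma 3.1 it contains $e^{\theta D}$ for small $\theta$. It therefore contains the derivatives $D^j$ at $\theta=0$, and then every $e^{\theta D}$.

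(b) Trivialize the tangent spaces along the curve $g_\theta(\phi)$ analytically, site by site. The assertion for a given $\theta$ is that the linear system
$$dg_\theta(\phi)\big|_{E(\phi)}=B\big|_{E(\phi)}+\sum_aX_a(g_\theta\phi)\otimes\lambda_a$$
is solvable. The unknowns are $B$, of range $\le\rho$, and $\lambda_a\in E(\phi)^*$. The matrix and the augmented matrix of this system are analytic in $\theta$, so their ranks are constant outside a discrete set. By Lemma 3.1 the two ranks agree on an interval. Hence they agree outside that set. $\square$

**Corollary 3.1.** *Assume the hypothesis of (a) or of (b). Let $v\in E(\phi)$ be supported in $A\subset\Lambda$. For $\theta$ in an open interval let $\ell_\theta$ be a covector at $g_\theta(\phi)$, depending continuously on $\theta$. Suppose that $\ell_\theta$ vanishes on $G(g_\theta\phi)$ and is supported at distance $>\rho$ from $A$. Then $\ell_\theta(dg_\theta v)=0$ throughout the interval.*

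*Proof.* Outside a discrete set of $\theta$ we have $\ell_\theta(dg_\theta v)=\ell_\theta(Bv)=0$. The remaining values follow by continuity. $\square$

*Remark 3.1.* Theorem 3.1 needs no regularity of the mesh. If the mesh size is $h$, with $r=O(h)$ and $\Delta$ bounded, then $\rho=O(h)$ by Lemma 1.2(a). In the continuum, on the other hand, a translation carries a localized perturbation of a flat metric to any other place, where the linearized curvature detects it.

*Remark 3.2.* The proof of (b) uses (G1) and (G2) only near $\phi$. It therefore applies to analytic constraints whose Poisson brackets merely vanish on $\Sigma$, at any point of $\Sigma$ where the $dC_b$ are independent.

For periodic systems, consistency alone now leads to a contradiction. No stability or convergence assumption is needed.

**Theorem 3.2.** *(a) Consider a periodic gauge system of type $(N,p,q)$ and integer range $r\ge1$, with $\phi$, $Z$ and $D$ as in Section 2. The minimal polynomial of $D$ on $H(\phi)$ has degree at most*
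$$\nu=N^2\,(12\cdot2^nr+1)^n,$$
*whatever the value of $L$.*

*(b) A consistent discretization of finite range transporting $N_0$ fields satisfies $N_0\le p+q$.*

*Proof.* (a) By Theorem 3.1(a) there are operators $B_j$ of range $\le\rho$ with
$$(D^j-B_j)E(\phi)\subset G(\phi),\qquad j\ge0.$$
Translations commute with $D$ and preserve $E(\phi)$ and $G(\phi)$. So we may replace $B_j$ by the average of its conjugates under translations.

The translation invariant operators of range $\le\rho$ form a space of dimension at most $N^2(2\rho+1)^n$. By Lemma 1.2(b) this is at most $\nu$. Hence there is a non-trivial relation $\sum_{j=0}^\nu c_jB_j=0$, and then $\sum_jc_jD^j$ vanishes on $H(\phi)$.

(b) Suppose that $N_0>p+q$, and consider $k=(j,0,\dots,0)$ for $j=0,\dots,\nu$. For large $L$, each of these $D_L(k)$ has at least $N_0$ eigenvalues in the disc of radius $1$ about $2\pi ij$. By (2.1), at most $p+q$ of them belong to $G(k)$ or to $T(k)/E(k)$. So at least one belongs to $H(k)$. The discs are disjoint. Thus $D_L$ has $\nu+1$ distinct eigenvalues on $H(\phi_L)\otimes\mathbb C$, contrary to (a). $\square$

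For first class constraints, $N_0/2-p$ is the usual count of local degrees of freedom. Part (b) says that this number cannot be positive. Example 2.4 shows that equality occurs, and Example 2.5 shows that finite range cannot be weakened to exponential decay. Inserting the numbers from Examples 2.1–2.3 gives the following.

**Corollary 3.2.** *None of the following systems has a consistent first class discretization of finite range, with one lattice constraint per site for each continuum constraint:*

1. *the spatial diffeomorphism constraint of a metric, for $n\ge2$;*
2. *the Gauss and diffeomorphism constraints in Ashtekar's variables, with or without the Hamiltonian constraint;*
3. *the diffeomorphism and Hamiltonian constraints of metric gravity for $n\ge3$, or for $n=2$ with a scalar field;*
4. *the Virasoro constraints of a string in $d\ge3$ dimensions;*
5. *the constraints of a parametrized scalar field, for $n\ge1$.*

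*Remark 3.3.* The counting serves only to produce modes in $H$. A model with redundant constraints or a larger unit cell still obeys Theorem 3.2(a). Hence there are at most $\nu$ values of $k_1$ for which it has a physical mode whose eigenvalue tends to $2\pi ik_1$.

Finally, if the range is allowed to grow, it must grow at least linearly with the resolved wave number.

**Theorem 3.3.** *Consider a periodic gauge system of type $(N,p,q)$ and integer range $r\ge1$. Let $Z_1,\dots,Z_n$ be translation invariant admissible fields vanishing at a constant $\phi\in\Sigma$, with linearizations $D_1,\dots,D_n$. Let $K\ge0$ be an integer. Suppose that for all $k\in\mathbb Z^n$ with $\max_j|k_j|\le K$ we have $H(k)\ne0$, and that for each $j$ the eigenvalues of $D_j$ on $H(k)$ lie at distance $<\pi$ from $2\pi ik_j$. Then*
$$2K+1\le N^{2/n}\,(12\,n\,2^nr+1).$$

*Proof.* The open discs of radius $\pi$ about the points $2\pi ic$, $c\in\mathbb Z$, are disjoint. By the Chinese remainder theorem there are complex polynomials $Q_{j,c}$, $|c|\le K$, such that $Q_{j,c}(D_j)$ acts on each of the given $H(k)$ as the scalar $\delta_{c,k_j}$. The $(2K+1)^n$ products
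$$Q_{1,c_1}(D_1)\cdots Q_{n,c_n}(D_n)$$
are therefore linearly independent on $H(\phi)\otimes\mathbb C$.

As in the proof of Theorem 3.2(a), each factor is induced on this space by a translation invariant complex operator of range $\le\rho$, which preserves $E$ and $G$. So each product is induced by such an operator of range $\le n\rho$. It follows that $(2K+1)^n\le N^2(2n\rho+1)^n$, and Lemma 1.2(b) completes the proof. $\square$

In particular, first class constraints which resolve all wave numbers up to a fixed fraction of $L$ must have range proportional to the size of the lattice.

## References

1. Androulidakis, I.; Skandalis, G.: The holonomy groupoid of a singular foliation, J. reine angew. Math. 626, 1–37 (2009).
2. Androulidakis, I.; Zambon, M.: Holonomy transformations for singular foliations, Adv. Math. 256, 348–397 (2014).
3. Bahr, B.; Dittrich, B.: (Broken) gauge symmetries and constraints in Regge calculus, Class. Quantum Grav. 26, 225011 (2009).
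4. Bonzom, V.; Dittrich, B.: Dirac's discrete hypersurface deformation algebras, Class. Quantum Grav. 30, 205013 (2013).
5. Dittrich, B.: Diffeomorphism symmetry in quantum gravity models, arXiv:0810.3594.
6. Dittrich, B.; Höhn, P. A.: From covariant to canonical formulations of discrete gravity, arXiv:0912.1817.
7. Dittrich, B.; Kamiński, W.; Steinhaus, S.: Discretization independence implies non-locality in 4D discrete quantum gravity, arXiv:1404.5288.
8. Friedman, J. L.; Jack, I.: 3+1 Regge calculus with conserved momentum and Hamiltonian constraints, J. Math. Phys. 27, 2973 (1986).
9. Hermann, R.: The differential geometry of foliations, II, J. Math. Mech. 11, 303–315 (1962).
10. Kato, M.; Sakamoto, M.; So, H.: Taming the Leibniz rule on the lattice, JHEP 05, 057 (2008).
11. Loll, R.: On the diffeomorphism commutators of lattice quantum gravity, Class. Quantum Grav. 15, 799 (1998).
12. Piran, T.; Williams, R. M.: Three-plus-one formulation of Regge calculus, Phys. Rev. D 33, 1622 (1986).
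13. Renteln, P.; Smolin, L.: A lattice approach to spinorial quantum gravity, Class. Quantum Grav. 6, 275 (1989).
14. Waelbroeck, H.: 2+1 lattice gravity, Class. Quantum Grav. 7, 751 (1990).
15. Wei, J.; Norman, E.: Lie algebraic solution of linear differential equations, J. Math. Phys. 4, 575–581 (1963).
16. Wilming, H.; Werner, A. H.: Lieb–Robinson bounds imply locality of interactions, Phys. Rev. B 105, 125101 (2022).
17. Zimborás, Z.; Farrelly, T.; Farkas, S.; Masanes, L.: Does causal dynamics imply local interactions?, Quantum 6, 748 (2022).
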